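\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bbr}{\mathbb R}
\newcommand{\rn}{\mathbb R^n}
\newcommand{\sn}{S^{n-1}}
\newcommand{\So}{\mathcal S_0}
\newcommand{\vp}{\varphi}
\newcommand{\e}{\varepsilon}
\newcommand{\om}{\omega}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[The Uniqueness Threshold for Radon Transforms]
{The Exact Uniqueness Threshold\\ for Radon Transforms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how fast a nonzero function on $\rn$ can decay if its integrals
over almost all hyperplanes converge absolutely and vanish. A regular radial
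majorant admits such a function if and only if it is not square integrable.
The null space of the Radon transform in $L^p(\rn)$ is trivial for
$1\le p\le 2$ and dense for $2<p<\infty$, in every dimension $n\ge2$. This
solves a problem of Estrada and Rubin in both scales. For $n=2,3$ we also prove
a theorem of Cantor type, in which vanishing on all hyperplanes gives uniqueness
under much slower decay. The threshold is transferred to the dual Radon, the
Cormack-Quinto, the Funk, and the spherical slice transforms. The main tools are
lacunary series, Nikodym sets, and a quantitative form of Rad\'o's theorem.
\end{abstract}

\maketitle

\section{Introduction}

This article is concerned with a problem posed by Estrada and Rubin
\cite[Remark 3.8]{ER} for the hyperplane Radon transform
\[
(Rf)(\theta,t)=\int_{\theta^\perp}f(t\theta+u)\,d_\theta u,\qquad
\theta\in\sn,\quad t\in\bbr,\quad n\ge2 .
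\]
These authors described the kernel of $R$ under the assumption that $|f(x)|/|x|$
is integrable at infinity, and asked what the kernel looks like without it. For
locally integrable functions the assumption reads
\begin{equation}\label{old}
\int_{\rn}\frac{|f(x)|}{1+|x|}\,dx<\infty .
\end{equation}
It guarantees that $Rf$ exists almost everywhere and determines $f$. All
functions in $L^p(\rn)$ satisfy \eqref{old} precisely when $p<n/(n-1)$; cf.\
Solmon \cite{So}, Oberlin and Stein \cite{OS}.

As in \cite{ER}, we work mostly with almost all hyperplanes. A measurable
function $f$ will be called a {\it null function} if
\[
(R|f|)(\theta,t)<\infty\quad\text{and}\quad (Rf)(\theta,t)=0
\qquad\text{for almost all }(\theta,t).
\]
Zalcman \cite{Za}, Armitage and Goldstein \cite{AG}, and Armitage \cite{Ar}
found nonzero functions having these properties on all hyperplanes. Their examples
are harmonic and exceed every polynomial bound. A bounded null function is given
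by $g(x_1,\dots,x_{n-1})$, where $g$ is a test function with zero integral. None
of these functions decays at infinity.

Our main result is that {\it the boundary between uniqueness and non-uniqueness
is square integrability}, and not \eqref{old}. For example, a nonzero continuous
null function with
\[
f(x)=O\big(|x|^{-n/2}(\log|x|)^{-\alpha}\big),\qquad |x|\to\infty,
\]
exists if and only if $\alpha\le1/2$. Likewise, {\it there are no nonzero null
functions in $L^p(\rn)$ for $1\le p\le2$, while for $2<p<\infty$ the null
functions are dense in $L^p(\rn)$}; see Theorem \ref{main} and Corollary
\ref{Lp}. The null functions that we construct are entire of exponential type. For
almost every direction they decrease rapidly on, and have zero integral over,
each hyperplane with that normal direction. In dimensions $2$ and $3$ we show
that the exceptional directions cannot be removed. In the plane, a continuous
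function which is $O(|x|^{-\e})$ for some $\e>0$, and has zero integral over every
line, must vanish, provided that the integrals converge with a logarithmic
margin (Theorem \ref{cantor}).

The model for these results is the uniqueness theory of trigonometric series,
namely Cantor's theorem, Menshov's null series \cite[Chapter IX]{Zy}, and
Ivashev-Musatov's theorem \cite{IM} on the size of the coefficients of such
series. The uniqueness half of Theorem \ref{main} is a short consequence of the
Plancherel formula, and the substance lies in the construction. Its
one-dimensional ingredient, Lemma \ref{lac}, is a finite form of the smooth
singular measures of Piranian \cite{Pi}, Shapiro \cite{Sh}, and Kahane \cite{Ka}.
For $n\ge3$ there is an additional obstacle. Any two non-parallel hyperplanes
meet in an unbounded set, so a correction made far out on one of them may destroy
absolute convergence on the others. We overcome this by means of Falconer's
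Nikodym sets \cite{Fa}. The proof of Theorem \ref{cantor} combines the category
argument customary in uniqueness theory with a quantitative version of Rad\'o's
removability theorem \cite{Ra}.

The plan of the paper is the following. Section 2 contains the auxiliary
statements. The threshold is established in Section 3. Section 4 treats functions
annihilated on all hyperplanes. In Sections 5 and 6 the threshold is carried over
to projectively equivalent transforms.

\smallskip
{\bf Notation.} We write $\sn$ for the unit sphere in $\rn$, $d\theta$ for its
surface measure, and $Z_n=\sn\times\bbr$. The measure of a subset $E$ of $\sn$
or $\bbr$ is denoted by $|E|$. The Fourier transform is
$\hat f(\xi)=\int f(x)e^{-ix\cdot\xi}dx$, and $\So$ is the space of Schwartz
functions $\vp$ with $\hat\vp\in C_c^\infty(\rn\setminus\{0\})$. Positive
constants are denoted by $c$ and may change from line to line.

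Throughout the paper, $\om$ is a positive function on $[0,\infty)$ such that
\begin{equation}\label{reg}
\om(r)\ \text{is nonincreasing},\qquad (1+r)^{1/2}\om(r)\ \text{is nondecreasing}.
\end{equation}
We set
\[
w(x)=(1+|x|)^{-n/2}\,\om(|x|),\qquad \om_k=\om(2^k).
\]
Thus $w(x)\ge c(1+|x|)^{-(n+1)/2}$, and $\om(r)$ is comparable to $\om(r')$ when
$1+r$ is comparable to $1+r'$. The condition
\begin{equation}\label{div}
\int_1^\infty\om(r)^2\,\frac{dr}{r}=\infty
\end{equation}
is equivalent to $w\notin L^2(\rn)$, and also to $\sum_k\om_k^2=\infty$. Finally,
$C_w$ is the Banach space of continuous functions $f$ on $\rn$ such that
$f/w\to0$ at infinity, with the norm $\|f\|_w=\sup|f|/w$.

\section{Lacunary Sums, Oscillatory Integrals, and Nikodym Sets}

\subsection{Lacunary sums}

Fix an even function $\psi\in C^\infty(\bbr)$, $0\le\psi\le1$, which vanishes
unless $1/2<|t|<2$ and satisfies $\sum_{j\ge0}\psi(2^{-j}t)=1$ for $|t|\ge1$. For
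a smooth $2\pi$-periodic function $M(s)=\sum_m M_me^{ims}$, let
\begin{equation}\label{LP}
(P_jM)(s)=\sum_m\psi(2^{-j}m)M_me^{ims}
=\int_\bbr2^j\check\psi(2^ju)\,M(s-u)\,du,
\end{equation}
where $\check\psi$ is the inverse Fourier transform of $\psi$. Then
$M=M_0+\sum_{j\ge0}P_jM$.

\begin{lemma}\label{lac}
Suppose that \eqref{div} holds. For every $\delta>0$ there is a smooth
$2\pi$-periodic function $M$ such that $|[0,2\pi]\cap\supp M|<\delta$ and
\begin{equation}\label{small}
M_0=1,\qquad \|P_jM\|_\infty\le\delta\,\om_j\quad\text{for all }j\ge0 .
\end{equation}
\end{lemma}

\begin{proof}
Let
\[
B_N(s)=\frac1{\sigma_N}\sum_{k=0}^N\om_k\cos2^ks,\qquad
\sigma_N^2=\frac12\sum_{k=0}^N\om_k^2 .
\]
The numbers $\om_k$ are bounded and $\sigma_N\to\infty$. Under these conditions the
theorem of Salem and Zygmund \cite{SZ}, \cite[Chapter XVI, \S5]{Zy} asserts that the
distribution of $B_N$ with respect to $ds/2\pi$ on $[0,2\pi]$ converges weakly to
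the standard Gaussian measure $\gamma$.

Choose a closed interval $I$ of positive length with $2\pi\gamma(I)<\delta$, and a
smooth function $\Psi$ supported in $I$ with $\int\Psi\,d\gamma=1$. The mean value
$\mu_N$ of $\Psi\circ B_N$ tends to $1$. For large $N$ we put
$M=\mu_N^{-1}\,\Psi\circ B_N$. Then $M_0=1$. The support of $M$ lies in
$B_N^{-1}(I)$, whose measure in $[0,2\pi]$ tends to $2\pi\gamma(I)<\delta$.

Fix $j$ and $s_0$, and write $B_N=U+V$, where $U$ contains the terms with $k\le j$.
By \eqref{reg}, $\om_k\le2^{(j-k)/2}\om_j$ for $k\le j$, so that
$\|U'\|_\infty\le c\,2^j\om_j/\sigma_N$. The function
\[
\tilde M(s)=\mu_N^{-1}\,\Psi\big(U(s_0)+V(s)\big)
\]
has period $2\pi/2^{j+1}$. Its frequencies are therefore multiples of $2^{j+1}$,
and $P_j\tilde M=0$. Moreover,
$|M(s)-\tilde M(s)|\le c\,2^j\om_j|s-s_0|/\sigma_N$. Hence, by \eqref{LP},
\[
|(P_jM)(s_0)|=|P_j(M-\tilde M)(s_0)|
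\le\frac{c\,\om_j}{\sigma_N}\int_\bbr|u\,\check\psi(u)|\,du ,
\]
where $c$ is independent of $N$, $j$, and $s_0$. It remains to take $N$ large.
\end{proof}

\subsection{Oscillatory integrals}

Given $e\in\sn$, we denote by $s(\xi)\in[0,\pi]$ the angle between $\xi\ne0$ and $e$.
Off the axis $\bbr e$ this function is smooth, and $|\nabla s(\xi)|=1/|\xi|$.

\begin{lemma}\label{osc}
Let $A\in C_c^\infty(\rn\setminus\{0\})$ be supported in the cone
$\pi/6<s(\xi)<\pi/3$. Let $M$ be a smooth $2\pi$-periodic function satisfying
\eqref{small}, and let
\[
g(x)=\int_{\rn}e^{ix\cdot\xi}A(\xi)\,[M(s(\xi))-1]\,d\xi .
\]

{\rm (i)} We have $|g(x)|\le c\,\delta\,w(x)$ for all $x\in\rn$.

{\rm (ii)} Let $\mathcal C$ be a closed cone that contains no nonzero real
multiple of $\nabla s(\xi)$ for any $\xi\in\supp A$. Then, for every $L>0$,
\[
|g(x)|\le c_L\,\delta\,(1+|x|)^{-L},\qquad x\in\mathcal C .
\]
The constants $c$ and $c_L$ do not depend on $M$ and $\delta$.
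\end{lemma}

\begin{proof}
By \eqref{small}, $|M_m|\le2\delta\,\om(0)$ for $m\ne0$. We have
\[
g(x)=\sum_{m\ne0}M_mI_m(x),\qquad
I_m(x)=\int_{\rn}e^{i(x\cdot\xi+ms(\xi))}A(\xi)\,d\xi .
\]
If
\begin{equation}\label{ns}
|x+m\nabla s(\xi)|\ge c\,(1+|x|+|m|)\quad\text{on }\supp A,
\end{equation}
then integration by parts \cite[Theorem 7.7.1]{Ho} gives
$|I_m(x)|\le c_L(1+|x|+|m|)^{-L}$ for every $L$. By homogeneity and compactness,
\eqref{ns} holds for all $x\in\mathcal C$ and $m\ne0$. Summation in $m$ proves (ii).

To prove (i), write $g=\sum_jg_j$, where $g_j$ is obtained by putting $P_jM$ in
place of $M-1$. If $c_0$ is large enough, then \eqref{ns} holds for all frequencies
$m$ of $P_jM$ unless
\begin{equation}\label{res}
c_0^{-1}(1+|x|)\le2^j\le c_0(1+|x|).
\end{equation}
So the indices $j$ violating \eqref{res} contribute at most
$c\,\delta(1+|x|)^{-n}\le c\,\delta\,w(x)$ in total. The number of the remaining
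indices is bounded, and for each of them $\|P_jM\|_\infty\le c\,\delta\,\om(|x|)$.

Let $x=ye+x'$ with $x'\perp e$, and $\xi=\tau(e\cos s+\eta\sin s)$, where $\eta$
belongs to the unit sphere $S^{n-2}$ of $e^\perp$. Then
\[
g_j(x)=\int_{\pi/6}^{\pi/3}(P_jM)(s)\,K(x,s)\,ds,
\]
\[
K(x,s)=\int_0^\infty\!\!\int_{S^{n-2}}
e^{i\tau(y\cos s+x'\cdot\eta\sin s)}\,a(\tau,s,\eta)\,d\eta\,d\tau ,
\]
where $a$ is smooth and vanishes for $\tau$ outside a compact subset of
$(0,\infty)$. It suffices to show that
\begin{equation}\label{K}
\int_{\pi/6}^{\pi/3}|K(x,s)|\,ds\le c\,(1+|x|)^{-n/2}.
\end{equation}

Since $K$ is bounded, we may assume that $|x|$ is large. If $|x'|\le|y|/4$, then
$|y\cos s+x'\cdot\eta\sin s|\ge|y|/4$, and integration by parts in $\tau$ shows
that $K$ decreases rapidly. Otherwise $|x'|\ge|x|/5$. By the method of stationary
phase on the sphere \cite[\S\S1.1, 1.2]{Sog},
\[
\int_{S^{n-2}}e^{i\tau x'\cdot\eta\sin s}a(\tau,s,\eta)\,d\eta
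=|x'|^{1-n/2}\sum_\pm e^{\pm i\tau|x'|\sin s}\,a_\pm(\tau,s,x'),
\]
where $a_\pm$ have a fixed compact support in $\tau$, and each of their
$\tau$-derivatives is bounded uniformly in all variables. (For $n=2$ the sphere
consists of two points and the formula is obvious.) Integrating twice by parts in
$\tau$, we obtain
\[
|K(x,s)|\le c\,|x|^{1-n/2}\sum_\pm\big(1+\big|y\cos s\pm|x'|\sin s\big|\big)^{-2}.
\]
Here $y\cos s\pm|x'|\sin s=|x|\cos(s\mp s_x)$ for some $s_x$. Since
$\int_0^{2\pi}(1+|x||\cos s|)^{-2}ds\le c/|x|$, estimate \eqref{K} follows.
\end{proof}

\subsection{Nikodym sets}

We need the following theorem of Falconer.

\begin{theorem}[\cite{Fa}; see also {\cite[Chapter 11]{Ma}}]\label{fal}
For every $d\ge2$ there is a set $N\subset\bbr^d$ of measure zero such that each
point $x\in\bbr^d$ lies on an affine hyperplane $V$ with
$V\setminus\{x\}\subset N$.
\end{theorem}

\begin{corollary}\label{nik}
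There is a set $N\subset\sn$ of measure zero with the following property: for each
$\theta\in\sn$ there is a unit vector $v\perp\theta$ such that
$\sn\cap v^\perp\subset N\cup\{\pm\theta\}$.
\end{corollary}

\begin{proof}
For $n=2$ take $N=\emptyset$. For $n\ge3$, let $N_i$ be a set as in Theorem
\ref{fal} in the affine space $\{\xi_i=1\}$, $i=1,\dots,n$. Let $N$ consist of all
$\xi\in\sn$ such that, for some $i$, either $\xi_i=0$ or $\xi/\xi_i\in N_i$. Given
$\theta$, choose $i$ with $\theta_i\ne0$, and let $v^\perp$ be the linear span of
the $(n-2)$-plane $V$ attached to the point $\theta/\theta_i$.
\end{proof}

\section{Null Functions on $\rn$}

Recall that for $g\in L^1(\rn)$,
\begin{equation}\label{slice}
\int_\bbr(Rg)(\theta,t)\,e^{-i\tau t}\,dt=\hat g(\tau\theta).
\end{equation}

\subsection{Uniqueness}

\begin{theorem}\label{uniq}
Let $f=f_1+f_2$, where $f_1$ satisfies \eqref{old} and $f_2\in L^2(\rn)$. If $f$ is
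a null function, then $f=0$ almost everywhere.
\end{theorem}

\begin{proof}
We equip $Z_n$ with the finite measure $d\mu=(1+t^2)^{-1}d\theta\,dt$. For $h>0$,
let $\Delta_h^n$ be the $n$-th difference in the variable $t$ with step $h$. For
integrable $g$ we have two estimates:
\begin{equation}\label{two}
\|\Delta_h^nRg\|_{L^1(\mu)}\le c\int_{\rn}\frac{|g(x)|}{1+|x|}\,dx,\qquad
\|\Delta_h^nRg\|_{L^1(\mu)}\le c\,\|g\|_2 .
\end{equation}
The first holds because shifts in $t$ are bounded on $L^1(\mu)$ and
\[
\int_{Z_n}R|g|\,d\mu=\int_{\rn}|g(x)|\int_{\sn}
\frac{d\theta}{1+(x\cdot\theta)^2}\,dx\le c\int_{\rn}\frac{|g(x)|}{1+|x|}\,dx .
\]
The second follows from the Cauchy-Schwarz inequality, \eqref{slice}, and the
Plancherel formula, since $|e^{ih\tau}-1|^{2n}\le c\,|\tau|^{n-1}$.

Let $f^k$ be equal to $f$ for $|x|<k$ and to zero elsewhere. Applying \eqref{two}
to the truncations of $f_1$ and $f_2$, we see that $\Delta_h^nRf^k$ is a Cauchy
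sequence in $L^1(\mu)$. Since $f$ is a null function, $Rf^k\to0$ almost
everywhere. Consequently, $\Delta_h^nRf^k\to0$ in $L^1(\mu)$.

Let $\vp\in\So$, and choose $h$ so small that $h|\xi|<\pi$ on $\supp\hat\vp$. By
Parseval's formula and \eqref{slice},
\[
\int_{\rn}f^k\vp\,dx=\int_{Z_n}(\Delta_h^nRf^k)\,\phi\,d\theta\,dt,
\]
where
\[
\phi(\theta,t)=\frac1{(2\pi)^n}\int_0^\infty
\frac{\hat\vp(-\tau\theta)\,\tau^{n-1}}{(e^{ih\tau}-1)^n}\,e^{-i\tau t}\,d\tau .
\]
The last integrand is smooth and compactly supported, so
$|\phi|\le c(1+t^2)^{-1}$. Letting $k\to\infty$, we get $\int f\vp\,dx=0$ for all
$\vp\in\So$. Thus $\hat f$ is supported at the origin, and $f$ is a polynomial. A
polynomial that is integrable over almost all hyperplanes is zero.
\end{proof}

\subsection{Non-uniqueness}

For $\vp\in\So$ we introduce the compact set
\[
\Sigma(\vp)=\{\pm\xi/|\xi|:\ \xi\in\supp\hat\vp\}\subset\sn .
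\]
By \eqref{slice},
\begin{equation}\label{off}
(R\vp)(\theta,t)=0\qquad\text{for all }\theta\notin\Sigma(\vp),\ t\in\bbr .
\end{equation}
The next proposition shrinks $\Sigma(\vp)$ by a small perturbation. The last
assertion says that the perturbation is negligible near most of the hyperplanes on
which \eqref{off} already holds.

\begin{proposition}\label{step}
Suppose that \eqref{div} holds. Given $\vp\in\So$, $\e>0$, and $L>0$, there are a
function $\tilde\vp\in\So$ and an open set $O$, $\Sigma(\vp)\subset O\subset\sn$,
with the following properties.

{\rm (i)} The Fourier transform of $\tilde\vp$ is supported in $\supp\hat\vp$.

{\rm (ii)} $|\Sigma(\tilde\vp)|<\e$ and $|O|<|\Sigma(\vp)|+\e$.

{\rm (iii)} $\|\tilde\vp-\vp\|_w\le\e$.

{\rm (iv)} If $\theta\in\sn\setminus O$ and $|x\cdot\theta|\le L$, then
$|\tilde\vp(x)-\vp(x)|\le\e(1+|x|)^{-L}$.
\end{proposition}

\begin{proof}
Let $N$ be the set from Corollary \ref{nik}. Choose an open set
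$O\supset\Sigma(\vp)\cup N$ with $|O|<|\Sigma(\vp)|+\e$.

Fix $\theta_0\in\Sigma(\vp)$. There is a unit vector $v\perp\theta_0$ with
$\sn\cap v^\perp\subset O$. Hence $|v\cdot\theta|$ is bounded away from zero on the
compact set $\sn\setminus O$. Let $s(\xi)$ be the angle between $\xi$ and
$e=(\theta_0+v)/\sqrt2$. Then $s(\theta_0)=\pi/4$ and $\nabla s(\theta_0)=-v$.
Therefore there is $\kappa>0$ such that, in a conic neighborhood of $\theta_0$,
\begin{equation}\label{cap}
\frac\pi6<s(\xi)<\frac\pi3,\qquad
|\nabla s(\xi)\cdot\theta|\ge2\kappa\,|\nabla s(\xi)|
\quad\text{for all }\theta\in\sn\setminus O .
\end{equation}
Finitely many such neighborhoods cover $\supp\hat\vp$. We denote the corresponding
angles by $s_1,\dots,s_q$ and the least of the constants by $\kappa$. A partition
of unity gives $\hat\vp=A_1+\dots+A_q$, where $A_i$ is smooth, is supported in
$\supp\hat\vp$, and $s_i$ satisfies \eqref{cap} on $\supp A_i$.

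All these objects being fixed, let $\delta>0$, take $M$ from Lemma \ref{lac}, and
let $\tilde\vp$ be the function with the Fourier transform
\[
\sum_{i=1}^qA_i(\xi)\,M(s_i(\xi)).
\]
Then $\tilde\vp\in\So$ and (i) holds. Each set
$\{\theta\in\sn:s_i(\theta)\in\supp M\}$ has measure at most $c\,\delta$, whence
$|\Sigma(\tilde\vp)|\le c\,\delta$. By Lemma \ref{osc}(i),
$\|\tilde\vp-\vp\|_w\le c\,\delta$.

By \eqref{cap}, the closed cone
\[
\mathcal C=\{x:\ |x\cdot\theta|\le\kappa|x|\ \text{ for some }
\theta\in\sn\setminus O\}
\]
satisfies the assumption of Lemma \ref{osc}(ii) for each pair $(A_i,s_i)$. So
\[
|\tilde\vp(x)-\vp(x)|\le c\,\delta\,(1+|x|)^{-L}
\]
on $\mathcal C$. The same inequality holds in the ball $|x|\le L/\kappa$, by the bound
for $\|\tilde\vp-\vp\|_w$. Every point $x$ occurring in (iv) lies in $\mathcal C$ or
in this ball. The constants are independent of $\delta$, and we conclude by taking
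$\delta$ small.
\end{proof}

\begin{theorem}\label{dense}
Suppose that \eqref{div} holds. For every $\vp\in C_w$ and $\e>0$ there is
$f\in C_w$ with $\|f-\vp\|_w\le\e$ and with the following properties.

{\rm (i)} $f$ extends to an entire function of exponential type.

{\rm (ii)} For almost every $\theta\in\sn$, the function $f$ decreases faster than
any power of $|x|$ in each slab $|x\cdot\theta|\le T$, and $(Rf)(\theta,t)=0$ for
all $t\in\bbr$.

If $\vp$ is real-valued, then $f$ can be taken real-valued.
\end{theorem}

\begin{proof}
We first check that $\So$ is dense in $C_w$. Functions $\vp$ with
$\hat\vp\in C_c^\infty(\rn)$ are dense in the Schwartz space, hence in $C_w$. Let
$\hat\chi\in C_c^\infty(\rn)$ be equal to $1$ near the origin, and let
$\chi_\lambda(x)=\lambda^n\chi(\lambda x)$, $0<\lambda<1$. Then
$\vp-\vp*\chi_\lambda\in\So$ and
\[
|\chi_\lambda(x)|\le c\,\lambda^{(n-1)/2}(1+|x|)^{-(n+1)/2}.
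\]
The function $\vp*\chi_\lambda$ obeys the same bound, so
$\|\vp*\chi_\lambda\|_w\to0$ as $\lambda\to0$.

We may thus assume that $\vp=\vp_0\in\So$. For $j=1,2,\dots$, let $\vp_j$ and $O_j$
be obtained by applying Proposition \ref{step} to $\vp_{j-1}$, with $2^{-j}\e$ in
place of $\e$ and $L=j$. The sequence $\vp_j$ converges in $C_w$ to a function $f$
with $\|f-\vp\|_w\le\e$. The distribution $\hat f$ is supported in the compact set
$\supp\hat\vp_0$, which gives (i).

For $j\ge2$ we have $|O_j|<3\cdot2^{-j}\e$. By the Borel-Cantelli lemma, almost
every $\theta$ lies in only finitely many of the sets $O_j$. Fix such a $\theta$ and
numbers $T,L>0$. For all large $j$,
\[
|\vp_j(x)-\vp_{j-1}(x)|\le2^{-j}\e\,(1+|x|)^{-L}
\qquad\text{when }|x\cdot\theta|\le T .
\]
Each $\vp_j$ is a Schwartz function. It follows that $f$ and all the $\vp_j$ are
bounded in this slab by $c(1+|x|)^{-L}$, with $c$ independent of $j$. Furthermore,
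$\Sigma(\vp_j)\subset O_{j+1}$, so that $(R\vp_j)(\theta,\cdot)=0$ for large $j$
by \eqref{off}. Taking $L=n$ and using dominated convergence, we obtain
$(Rf)(\theta,t)=0$ for $|t|\le T$. This proves (ii). For the last statement we
replace $f$ by its real part.
\end{proof}

Theorems \ref{uniq} and \ref{dense} give the main result.

\begin{theorem}\label{main}
Let $n\ge2$, and let $\om$ satisfy \eqref{reg}. A null function $f$ that is not
almost everywhere zero and satisfies
\[
|f(x)|\le c\,(1+|x|)^{-n/2}\,\om(|x|)
\]
exists if and only if $\int_1^\infty\om(r)^2\,dr/r=\infty$. In that case the null
functions are dense in $C_w$.
\end{theorem}

\begin{corollary}\label{Lp}
For $1\le p\le2$ the only null function in $L^p(\rn)$ is zero. The null functions
are dense in $L^p(\rn)$ for $2<p<\infty$, and in the space of continuous functions
vanishing at infinity.
\end{corollary}

\begin{proof}
If $p\le2$, then $L^p\subset L^1+L^2$ and Theorem \ref{uniq} applies. For
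$\om\equiv1$, the space $C_w$ is continuously and densely embedded in each of the
remaining spaces.
\end{proof}

\section{Functions Annihilated on All Hyperplanes}

In this section $n=2$ or $n=3$, and
\[
\Lambda(t)=\log t\quad\text{if }n=2,\qquad \Lambda(t)=t^{1/2}\quad\text{if }n=3 .
\]
We use coordinates $(a,b)\in\bbr\times\bbr^{n-1}$ and set
\[
\nabla_r=(\partial_a,\ r^{-1}\nabla_b),\qquad
\Delta_r=\nabla_r\cdot\nabla_r,\qquad r\ge1 .
\]
A vector field $\Phi$ with values in $\rn$ will be called {\it $r$-harmonic} in an
open set if the matrix $\nabla_r\Phi$ of its distributional derivatives is symmetric
and has zero trace there. In the variables $(a,rb)$ such a field is locally the
gradient of a harmonic function. It is therefore smooth, and
\begin{equation}\label{SW}
\Delta_r\,\Lambda(|\Phi|)\ge0\qquad\text{where }\Phi\ne0 .
\end{equation}
For $n=2$ this holds because $|\Phi|$ is the modulus of a holomorphic function. For
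$n=3$ it is the theorem of Stein and Weiss \cite{SW}, by which $|\nabla u|^p$ is
subharmonic whenever $u$ is harmonic and $p\ge(n-2)/(n-1)$.

The following lemma is a quantitative form of Rad\'o's theorem.

\begin{lemma}\label{rado}
Let $U\subset\rn$ be open and $\phi\in C_c^\infty(U)$. Let $0<\e\le H$, and let
$\Phi$ be a continuous vector field in $U$ such that $|\Phi|\le H$ and $\Phi$ is
$r$-harmonic in the set $\{|\Phi|>\e\}$. Then
\[
\Big|\int_U\Phi\cdot\nabla_r\phi\,da\,db\Big|
\le c\,\e\,\big(1+\Lambda(H/\e)\big)^{1/2},
\]
where $c$ depends only on $U$ and $\phi$.
\end{lemma}

\begin{proof}
Let $\beta$ be a smooth nondecreasing function with $\beta(t)=0$ for $t\le2$ and
$\beta(t)=1$ for $t\ge3$, and let $B(t)=\int_0^t\beta$. On $\{|\Phi|>\e\}$ put
$v=\Lambda(|\Phi|/\e)$. Since $\Lambda(1)<2$, the functions $\beta(v)\Phi$ and
$B(v)$, extended by zero, are smooth in $U$. We have $|\Phi|\le e^3\e$ wherever
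$\beta(v)\ne1$, and
$\nabla_r\cdot(\beta(v)\Phi)=\beta'(v)\,\Phi\cdot\nabla_rv$. Splitting $\Phi$ into
$(1-\beta(v))\Phi$ and $\beta(v)\Phi$, and integrating the second part by parts, we
obtain
\begin{equation}\label{r1}
\Big|\int_U\Phi\cdot\nabla_r\phi\Big|
\le c\,\e+c\,\e\int_{\supp\phi}\beta'(v)\,|\nabla_rv| .
\end{equation}
By \eqref{SW}, $\Delta_rB(v)\ge\beta'(v)|\nabla_rv|^2$. Let
$\chi\in C_c^\infty(U)$ be nonnegative and equal to $1$ on $\supp\phi$. Since
$\Delta_r\chi$ is bounded uniformly in $r\ge1$,
\[
\int_{\supp\phi}\beta'(v)\,|\nabla_rv|^2\le\int_UB(v)\,\Delta_r\chi
\le c\,\Lambda(H/\e).
\]
Now apply the Cauchy-Schwarz inequality in \eqref{r1}.
\end{proof}

\begin{theorem}\label{cantor}
Let $n=2$ or $3$, and let $f$ be a continuous function on $\rn$ such that
\begin{equation}\label{decay}
|f(x)|\le c\,(1+|x|)^{2-n-\alpha}\qquad\text{for some }\alpha>0 .
\end{equation}
Suppose that for every hyperplane $\Pi$,
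\begin{equation}\label{every}
\int_\Pi|f(x)|\,\Lambda(2+|x|)\,d_\Pi x<\infty,\qquad\int_\Pi f(x)\,d_\Pi x=0 .
\end{equation}
Then $f\equiv0$. No uniformity with respect to $\Pi$ is required in \eqref{every}.
\end{theorem}

\begin{proof}
We may assume that $f$ is real-valued. Write $x=(x',x_n)$, and let
\[
(Tg)(a,b)=\int_{\bbr^{n-1}}g(x',a+b\cdot x')\,dx' .
\]
Up to the factor $(1+|b|^2)^{1/2}$, this is the integral of $g$ over the hyperplane
$x_n=a+b\cdot x'$. For $r\ge1$ we define the vector field
\[
\Phi_r=T\big[f(x)\,k(x'/r)\big],\qquad k(z)=\frac{(1,z)}{1+|z|^2},
\quad z\in\bbr^{n-1}.
\]
Note that
\begin{equation}\label{k}
|k(z)|=(1+|z|^2)^{-1/2},\qquad|k(z)-k(0)|\le\min(1,|z|).
\end{equation}
By \eqref{decay}, the integrand defining $\Phi_r$ is at most
$c\,r(1+|x'|)^{1-n-\alpha}$ in modulus. Hence $\Phi_r$ is continuous,
$|\Phi_r|\le c\,r$, and $\Phi_r(a,b)\to0$ as $a\to\infty$.

For a continuous compactly supported $g$ we have
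$\nabla_rTg=\partial_aT[(1,x'/r)\,g]$ in the sense of distributions. Thus the matrix
\[
\nabla_rT[g\,k(x'/r)]
=\partial_aT\Big[g\,\frac{(1,x'/r)\otimes(1,x'/r)}{1+|x'/r|^2}\Big]
\]
is symmetric, and its trace $\partial_aTg$ does not depend on $r$. We apply this to
$f$ multiplied by cutoff functions and pass to the limit by dominated convergence.
It follows that $\nabla_r\Phi_r$ is symmetric and that {\it the distribution
$D=\nabla_r\cdot\Phi_r$ is independent of $r$}. Let $E=\supp D$. Outside $E$, each
field $\Phi_r$ is $r$-harmonic.

Suppose that $E\ne\emptyset$. The sets
\[
F_m=\big\{(a,b):\ T\big[|f|\,\Lambda(2+|x'|)\big](a,b)\le m\big\},
\qquad m=1,2,\dots,
\]
are closed by Fatou's lemma, and they cover $\rn$ by \eqref{every}. By Baire's
theorem there are a number $m$ and an open ball $U$ with
$\emptyset\ne E\cap U\subset F_m$. For $r\ge3$ we have
$\min(1,|x'|/r)\le c\,\Lambda(2+|x'|)/\Lambda(r)$. Since $Tf=0$, \eqref{k} yields
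\[
|\Phi_r|=\big|T\big[f\,(k(x'/r)-k(0))\big]\big|
\le\e_r:=\frac{c\,m}{\Lambda(r)}\qquad\text{on }E\cap U .
\]
So $\Phi_r$ is $r$-harmonic in the part of $U$ where $|\Phi_r|>\e_r$. For
$\phi\in C_c^\infty(U)$ and large $r$, Lemma \ref{rado} with $H=c\,r$ gives
\[
|\langle D,\phi\rangle|\le c\,\e_r\big(1+\Lambda(c\,r/\e_r)\big)^{1/2}
\le\begin{cases}c\,(\log r)^{-1/2}&\text{if }n=2,\\
c\,r^{-1/8}&\text{if }n=3.\end{cases}
\]
Letting $r\to\infty$, we find that $D=0$ in $U$, contrary to
$E\cap U\ne\emptyset$.

Thus $E=\emptyset$. The components of $\Phi_1$ are then bounded harmonic functions
on $\rn$. They are constant by Liouville's theorem, and the constants are zero
because $\Phi_1\to0$ as $a\to\infty$. In particular, $h=f/(1+|x'|^2)$ is a null
function. It satisfies \eqref{old}, since
\[
\frac{|h(x)|}{1+|x|}\le c\,(1+|x_n|)^{-1-\alpha}(1+|x'|)^{-n}.
\]
By Theorem \ref{uniq}, $h=0$.
\end{proof}

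\begin{remark}
For $n=2,3$ the functions of Theorem \ref{dense} satisfy \eqref{decay}, and they
satisfy \eqref{every} for almost all $\Pi$. So ``every'' cannot be weakened to
``almost every'' in Theorem \ref{cantor}, and the exceptional set of directions in
Theorem \ref{dense} is nonempty unless $f\equiv0$. Some global restriction such as
\eqref{decay} is also needed, since Zalcman's function \cite{Za} is $O(|x|^{-2})$ on
each line and therefore satisfies \eqref{every}.
\end{remark}

\section{The Dual Radon and Cormack-Quinto Transforms}

For each of the transforms below, a {\it null function} is a measurable function
whose transform exists in the Lebesgue sense and vanishes almost everywhere. It is
{\it nontrivial} if it is not almost everywhere zero. Let $d_*\theta$ be the
normalized surface measure on $\sn$, and let
\[
(R^*\vp)(x)=\int_{\sn}\vp(\theta,x\cdot\theta)\,d_*\theta,\qquad
(\mathcal QF)(x)=\int_{\sn}F(x+|x|\theta)\,d_*\theta .
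\]
A function $\vp$ on $Z_n$ is called even if $\vp(-\theta,-t)=\vp(\theta,t)$.

\begin{lemma}[{\cite[Lemmas 3.2 and 4.1]{ER}}]\label{link}
Let $f$, $F$, and an even function $\vp$ be related by
\[
\vp(\theta,t)=|t|^{-n}f(\theta/t)=(2|t|)^{n-2}F(2t\theta).
\]
Then for $x\ne0$,
\[
|x|^{n-2}(\mathcal QF)(x)=(R^*\vp)(x)
=\frac{2}{|\sn|\,|x|}\,(Rf)\Big(\frac x{|x|},\frac1{|x|}\Big),
\]
whenever one of the three integrals converges absolutely.
\end{lemma}

Thus $f$, $\vp$, and $F$ are null functions simultaneously. Rewriting the inequality
$|f|\le c\,w$ in terms of $\vp$ and $F$, we obtain the following consequence of
Theorem \ref{main}.

\begin{theorem}
Each of the following statements is equivalent to \eqref{div}.

{\rm (i)} The transform $R^*$ has a nontrivial even null function with
\[
|\vp(\theta,t)|\le c\,|t|^{-n/2}(1+|t|)^{-n/2}\,\om(1/|t|).
\]

{\rm (ii)} The transform $\mathcal Q$ has a nontrivial null function with
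\[
|F(x)|\le c\,|x|^{2-3n/2}(1+|x|)^{-n/2}\,\om(1/|x|).
\]
\end{theorem}

\section{The Funk and Spherical Slice Transforms}

Let $S^n$ be the unit sphere in $\bbr^{n+1}$, with the pole $e_{n+1}$. The Funk
transform integrates a function on $S^n$ over great $(n-1)$-spheres. The spherical
slice transform integrates it over the $(n-1)$-spheres in $S^n$ that contain
$e_{n+1}$. To an even function $F$ and an arbitrary function $G$ on $S^n$ we assign
the functions
\[
f(x)=(1+|x|^2)^{-n/2}\,F\Big(\frac{x+e_{n+1}}{|x+e_{n+1}|}\Big),
\]
\[
g(x)=\Big(\frac2{1+|x|^2}\Big)^{n-1}
G\Big(\frac{2x+(|x|^2-1)e_{n+1}}{1+|x|^2}\Big)
\]
on $\rn$. By \cite[Theorem 5.1 and Lemma 6.1]{ER}, the Funk transform of $F$ and
the slice transform of $G$ coincide with $Rf$ and $Rg$, respectively, up to positive
factors and changes of variables that preserve sets of measure zero. The same is
true for the absolute values of these functions.

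The argument $\sigma$ of $F$ above satisfies $\sigma_{n+1}=(1+|x|^2)^{-1/2}$, and
the argument $\eta$ of $G$ satisfies $|\eta-e_{n+1}|=2(1+|x|^2)^{-1/2}$. Hence
Theorem \ref{main} takes the following form.

\begin{theorem}
Each of the following statements is equivalent to \eqref{div}.

{\rm (i)} The Funk transform has a nontrivial even null function with
\[
|F(\sigma)|\le c\,|\sigma_{n+1}|^{-n/2}\,\om(1/|\sigma_{n+1}|).
\]

{\rm (ii)} The spherical slice transform has a nontrivial null function with
\[
|G(\eta)|\le c\,|\eta-e_{n+1}|^{2-3n/2}\,\om(1/|\eta-e_{n+1}|).
\]
\end{theorem}

\section{Conclusion}

For vanishing on almost all hyperplanes, the question of \cite{ER} has a complete
answer in the spaces $L^p$, $p<\infty$, and $C_w$: the kernel is either trivial or
dense, and square integrability decides between the two. For vanishing on all
hyperplanes our answer is partial. We do not know whether the factor $\Lambda$ can
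be omitted in Theorem \ref{cantor}, whether boundedness can replace \eqref{decay},
or whether an analogous theorem holds beyond $L^2$ when $n\ge4$.

\end{document}
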